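\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Af}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\wid}{\operatorname{wd}}
\newcommand{\wt}{\operatorname{wt}}

\newtheorem{mainthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{mainlem}[lem]{Main Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[lem]{Example}

\begin{document}

\noindent{\Large\bf A Sparse Nullstellensatz with the Optimal Number of Monomials}

\vspace{10mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small{\bf Abstract.}
We show that the B\'ezout equation of a system without common zeros can be solved on an explicit non--convex set of monomials, much smaller than the dilated Newton polytopes used so far. Up to a factor depending only on the number $n$ of variables, the size of this set is optimal for every Newton polytope of large enough lattice width in the torus, and for every choice of partial degrees in affine space. For polynomials of degree $d$, the bound for the number of monomials drops from $d^{n^2}$ to its exact order $d^{\lfloor n^2/4\rfloor+n}$, with no increase in Koll\'ar's degree bound.}

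\section*{Introduction}

This paper deals with the number of monomials that are needed to write down the identity in Hilbert's Nullstellensatz.

\medskip

Let $k$ be a field with algebraic closure $\overline k$, and let $n\ge2$. If $f_1,\dots,f_s\in k[x_1,\dots,x_n]$ have no common zero in $\Af^n=\overline k{}^{\,n}$, then the B\'ezout equation
\begin{equation}\label{bez}
1=g_1f_1+\cdots+g_sf_s
\end{equation}
has a polynomial solution $(g_1,\dots,g_s)$, which we call a {\it certificate}. A solution in Laurent polynomials is a {\it Laurent certificate}. The {\it support} of a family of Laurent polynomials is the set of exponents occurring in at least one of them, and its convex hull is the {\it Newton polytope} $\cN(\cdot)$. The {\it size} of a certificate is the cardinality of its support.

Suppose that $\deg f_i\le d$. Improving on Brownawell \cite{Br}, Koll\'ar \cite{Ko} obtained the sharp bound $\deg g_if_i\le d^{\min\{n,s\}}$ for $d\ge3$. For quadrics see Jelonek \cite{Je} and Li, Meng, Su and Zhu \cite{LMSZ}. This bound leaves room for about $d^{n^2}/n!$ monomials, and we know of no better general estimate for the size. Shorter descriptions have been obtained by giving up the monomial basis in favour of straight--line programs \cite{GHS}.

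For arbitrary sparse systems the problem was first treated by Sombra \cite{So}. Let $\cN$ be the Newton polytope of $x_1,\dots,x_n,f_1,\dots,f_s$ and let $\cU=n!\vol(\cN)$ be its {\it unmixed volume}. His main theorem provides a certificate with
\[
\cN(g_if_i)\subseteq n^{n+3}\,\cU\,\cN .
\]
An arithmetic version is given in \cite{KPS}. In characteristic zero, Herrero, Jeronimo and Sabia \cite{HJS} removed the factor $n^{n+3}$ by means of Jelonek's results. The remaining polytope $\cU\,\cN$ has unmixed volume $\cU^{n+1}$. Much smaller supports are known under hypotheses on the zeros at toric infinity \cite{CE}, \cite{Tu}, \cite{Wu}, \cite{DJ}.

\medskip

We show that, with no hypothesis at infinity, most of these monomials are superfluous: a monomial of high degree is needed only if many of its exponents are small. For $I\subseteq\{1,\dots,n\}$ let $\cN_I$ be the projection of $\cN$ to $\RR^I$, and set $\cU_I:=|I|!\vol(\cN_I)$, with $\cU_\emptyset=1$. These numbers increase with $I$ up to $\cU$, and $\cU_{\{j\}}$ is the degree in $x_j$ of the family $x_1,\dots,x_n,f_1,\dots,f_s$. For positive integers $d_1,\dots,d_n$ we put
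\[
M(d_1,\dots,d_n):=d_1\cdots d_n\ \max_{I\subseteq\{1,\dots,n\}}\Big(\prod_{i\in I}d_i\Big)^{n-|I|}.
\]

\begin{mainthm}\label{T1}
Let $f_1,\dots,f_s\in k[x_1,\dots,x_n]$ have no common zero in $\Af^n$. Set $d_j:=\cU_{\{j\}}$, and let $w_1,\dots,w_n$ be positive integers. Then there is a certificate such that every $a$ in its support satisfies
\[
\sum_{j=1}^n w_j\,(a_j+d_j)\ \le\ n(n+1)\sum_{j=1}^n w_j\,\cU_{S\cup\{j\}},
\qquad\text{where } S:=\{i: a_i<n\,d_i\}.
\]
If $w_j$ is proportional to $1/d_j$, its size is at most $c_n\,M(d_1,\dots,d_n)$.
\end{mainthm}

Here and below $c_n$ depends only on $n$. For $w=(1,\dots,1)$ the polytopes $\cN(g_if_i)$ lie in $n^2(n+1)\,\cU$ times the standard simplex. This simplex is contained in $\cN$, so Sombra's theorem follows, and the size is at most $c_n\,\cU^{n}$. The main gain comes from the dependence on $S$. If $\cN=[0,d]^n$, then $\cU\,\cN$ has on the order of $d^{n^2+n}$ lattice points, whereas
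\[
M(d,\dots,d)=d^{\lfloor n^2/4\rfloor+n}.
\]

For Laurent polynomials, Sombra's second theorem places $\cN(g_if_i)$ in a translate of the Newton polytope dilated by $n^{2n+3}\,\cU^2$. In this setting our bounds are independent of coordinates. Let $\cP\subseteq\RR^n$ be an integral polytope of dimension $n$. The function $\wid(u):=\max_{a,b\in\cP}\langle u,a-b\rangle$ is a norm. We call its successive minima on $\ZZ^n$, listed in decreasing order $\omega_1\ge\dots\ge\omega_n$, the {\it successive widths} of $\cP$. Thus $\omega_n$ is the lattice width.

\begin{mainthm}\label{T2}
Let $\cP$ be an $n$--dimensional integral polytope with unmixed volume $\cU$ and successive widths $\omega_1\ge\dots\ge\omega_n$. Let $f_1,\dots,f_s$ be Laurent polynomials supported in $\cP$ with no common zero in $(\overline k{}^*)^n$. Then there is a Laurent certificate of size at most $c_n\,M(\omega_1,\dots,\omega_n)$ such that
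\[
\cN(g_if_i)\subseteq c_n\,\frac{\cU}{\omega_n}\,(\cP-\cP)\qquad\text{for } i=1,\dots,s.
\]
\end{mainthm}

In both theorems the admissible monomials are determined in advance by the polytope, so they also reduce the linear system that decides the solvability of (\ref{bez}). The next result shows that one cannot do better, even by adapting the monomials to the given equations.

\begin{mainthm}\label{T3}
Let $k$ be infinite.
\begin{itemize}
\item[i)] For all $d_1,\dots,d_n\ge1$ there is a polynomial system of degree at most $d_j$ in each $x_j$, with no zero in $\Af^n$, all of whose Laurent certificates have size at least $(4n)^{-2n}M(d_1,\dots,d_n)$.
\item[ii)] Let $\cP$ be as in Theorem \ref{T2}, with $\omega_n\ge(n+1)!\,n^n$. Among the systems considered there, one has no Laurent certificate of size less than $M(\omega_1,\dots,\omega_n)/c_n$, and one has no Laurent certificate with all $\cN(g_if_i)$ in a translate of $\lambda\,(\cP-\cP)$ for $0\le\lambda<\cU/(c_n\omega_n)$.
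\end{itemize}
\end{mainthm}

So Theorem \ref{T2} is optimal polytope by polytope. The condition on the width cannot be omitted (Example \ref{empty}). The size bound in Theorem \ref{T1} is optimal for every box $\prod_j[0,d_j]$, and hence for every polytope that reaches its partial degrees $d_j\ge n$ on the coordinate axes. The box $[0,d]\times[0,1]^{n-1}$ shows that $c_n\,\cU^n$ is the right order in terms of $\cU$ alone. For a general polytope in the polynomial case, such as a thin one along the diagonal, we do not determine the exact order.

Finally we return to total degrees, where the constants can be controlled as well.

\begin{mainthm}\label{T4}
Let $f_1,\dots,f_s\in k[x_1,\dots,x_n]$, $s\ge2$, be nonzero polynomials with no common zero in $\Af^n$. Assume that $\deg f_i\le D_i$ with $D_1\ge\dots\ge D_s\ge2$. Then there is a certificate with the following property. For each monomial of $g_i$ there is an integer $m$, $1\le m\le\min\{n,s-1\}$, such that the monomial has degree at most $D_1+\dots+D_m-m$ in some group of $m$ variables, and total degree at most $D_sD_1\cdots D_m-D_i$.
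\end{mainthm}

When all the $D_i$ equal $d$, this certificate still satisfies $\deg g_if_i\le d^{\min\{n,s\}}$. Its size is at most $4^nB$, where
\begin{equation}\label{B}
B:=\max_{1\le m\le\min\{n,s-1\}}d^m\binom{d^{m+1}+n-m}{n-m}
\end{equation}
(Corollary \ref{dense}). In characteristic zero some systems require size $4^{-n}B$ (Example \ref{denselow}).

\medskip

The three upper bounds are proved in the same way. For every $I$ we solve (\ref{bez}) by rational functions whose denominator does not involve the variables $x_i$, $i\in I$. If $I$ is small, this can be done in low degree, because few variables have to be eliminated. We then expand these solutions as series, attach one of them to each point of $\ZZ^n$, and glue them by an explicit formula in the Koszul complex. This formula is the new ingredient. It is modelled on H\"ormander's use of the Koszul complex in the corona problem \cite{Ho}, with a partition of the exponents in place of a partition of unity.

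The rational solutions come from known techniques. These are Jelonek's elimination method \cite{Je}, which was used with parameters in \cite{DKS} and with supports in \cite{HJS}; the Brian\c con--Skoda theorem, in the spirit of \cite{Br} and \cite{EL}; and, for Theorem \ref{T4} only, a theorem of \cite{LMSZ}. The lower bounds elaborate on the example of Masser, Philippon, Lazard and Mora \cite{Br}.

\medskip

Section 1 contains the gluing formula. Theorems \ref{T1} and \ref{T2} are proved in Section 2, and Theorem \ref{T3} in Section 3. Section 4 treats total degrees.

\setcounter{section}{-1}
\section{Notations and Conventions}

We assume that $k$ is infinite. This is no restriction for the upper bounds: a $k$--linear projection $\overline k\to k$, applied to the coefficients, turns a certificate over $\overline k$ into one over $k$ without enlarging the support of any $g_i$.

The positive constant $c_n$ may change from one occurrence to the next. We write $[n]=\{1,\dots,n\}$. For $I\subseteq[n]$ we denote by $x_I$ the corresponding group of variables and put $d_I:=\prod_{i\in I}d_i$. The sum of the entries of a multi--index $c$ is $|c|$, and the coefficient of $x^a$ in a formal series $h$ is $h[a]$.

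Given $v\in\RR^n$, we order $\ZZ^n$ by the value of $\langle v,\cdot\rangle$ and break ties lexicographically. Let $L_v$ be the set of formal series over $k$ such that every nonempty subset of the support has a largest element. It is a field under the usual convolution product \cite{Ne}. Hence every rational function has an {\it expansion} in $L_v$. For $h\in L_v$ we let $\deg_vh$ be the maximum of $\langle v,\cdot\rangle$ on the support of $h$. This degree is additive on products.

The series in $L_v$ that involve only the variables $x_J$ form a subfield, and the order induced on $\ZZ^J$ depends only on $(v_j)_{j\in J}$. We shall use this in the following form.
\begin{itemize}
\item[$(*)$] If $0\ne\alpha\in k[x_J]$, then the expansion of $1/\alpha$ in $L_v$ involves only $x_J$ and depends only on $(v_j)_{j\in J}$.
\end{itemize}

\section{A Gluing Formula for the B\'ezout Equation}

Let $f_1,\dots,f_s$ be Laurent polynomials with support $\cA$. Our aim is to build a solution of (\ref{bez}) whose coefficient at $a\in\ZZ^n$ depends only on solutions prescribed at the points near $a$ (Main Lemma \ref{glue}). We then specialize the construction to affine space and to the torus (Corollaries \ref{affine} and \ref{torus}).

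\medskip

Let $\Lambda=\bigoplus_p\Lambda^p$ be the exterior algebra over $k$ on generators $e_1,\dots,e_s$. For $b\in\cA$ let $\partial_b$ be the contraction of $\Lambda$ with the linear form $e_i\mapsto f_i[b]$. The Koszul differential $\partial=\sum_bx^b\partial_b$ acts on arbitrary formal series $\xi$ with coefficients in $\Lambda$ by
\begin{equation}\label{act}
(\partial\xi)[a]=\sum_{b\in\cA}\partial_b\big(\xi[a-b]\big).
\end{equation}
Contractions anticommute and have square zero, so
\begin{equation}\label{square}
\sum_{b+b'=c}\partial_b\,\partial_{b'}=0\qquad\text{for all }c\in\ZZ^n.
\end{equation}
A {\it formal solution} is a series $\gamma$ with coefficients in $\Lambda^1$ such that $\partial\gamma=1$. Those of finite support are exactly the Laurent certificates $\sum_ig_ie_i$.

A {\it path} of length $p$ from $a$ is a sequence $a=a^0,a^1,\dots,a^p$ in $\ZZ^n$ with $a^{t-1}-a^t\in\cA$ for $t=1,\dots,p$. A family $(\gamma_a)_{a\in\ZZ^n}$ of formal solutions is {\it coherent} if for every path of length $p\le s$ there is some $v$ such that $\gamma_{a^0},\dots,\gamma_{a^p}$ all lie in $L_v\otimes\Lambda^1$. The exterior product of any of these series is then defined. It is given by convolution, and so it does not depend on $v$.

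\begin{mainlem}\label{glue}
Let $(\gamma_a)$ be a coherent family of formal solutions. For $0\le p<s$ define a series $X_p$ with coefficients in $\Lambda^1$ by
\[
X_p[a]:=\sum\partial_{a^0-a^1}\cdots\partial_{a^{p-1}-a^p}\Big((\gamma_{a^0}\wedge\dots\wedge\gamma_{a^p})[a^p]\Big),
\]
where the sum runs over the finitely many paths of length $p$ from $a$. Then
\[
g:=\sum_{p=0}^{s-1}(-1)^{p(p-1)/2}X_p
\]
is a formal solution.
\end{mainlem}

\begin{proof}
For $0\le p\le s$ define a scalar series $Y_p$ by the same formula as $X_p$, with $\partial(\gamma_{a^0}\wedge\dots\wedge\gamma_{a^p})$ in place of $\gamma_{a^0}\wedge\dots\wedge\gamma_{a^p}$. We have $Y_0=1$, because $Y_0[a]=(\partial\gamma_a)[a]$. We have $Y_s=0$, because $\Lambda^{s+1}=0$.

Let $p\ge1$. By the Leibniz rule,
\[
\partial(\gamma_{a^0}\wedge\dots\wedge\gamma_{a^p})=\sum_{t=0}^p(-1)^t\,\gamma_{a^0}\wedge\dots\wedge\widehat{\gamma_{a^t}}\wedge\dots\wedge\gamma_{a^p}.
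\]
We compute the contribution of each $t$ to $Y_p[a]$. For $t=0$ it is
\[
\sum_{a^1}\partial_{a-a^1}\big(X_{p-1}[a^1]\big)=(\partial X_{p-1})[a].
\]
For $0<t<p$ the point $a^t$ occurs only in the factor $\partial_{a^{t-1}-a^t}\partial_{a^t-a^{t+1}}$, so the sum over $a^t$ vanishes by (\ref{square}). For $t=p$ we sum first over $a^p$ and apply (\ref{act}), which gives $(-1)^pY_{p-1}[a]$. Therefore $Y_p=\partial X_{p-1}+(-1)^pY_{p-1}$, that is,
\[
\partial X_p=Y_{p+1}+(-1)^pY_p\qquad(0\le p<s).
\]
The signs $\varepsilon_p:=(-1)^{p(p-1)/2}$ satisfy $\varepsilon_{p+1}=(-1)^p\varepsilon_p$ and $\varepsilon_{p+2}=-\varepsilon_p$. Hence $\varepsilon_p\,\partial X_p=\varepsilon_{p+1}Y_p-\varepsilon_{p+2}Y_{p+1}$, and the sum telescopes to $\partial g=Y_0=1$.
\end{proof}

Let $I\subseteq[n]$ have complement $J$. An {\it $I$--solution} is a vector of rational functions $\gamma=\sum_i(G_i/\alpha)\,e_i$, where the $G_i$ are polynomials and
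\[
\alpha=G_1f_1+\dots+G_sf_s\in k[x_J]\setminus\{0\}.
\]
If the $G_i$ are allowed to be Laurent polynomials, we speak of a {\it Laurent $I$--solution}.

Suppose first that the $f_i$ are polynomials. Fix $w\in\ZZ_{>0}^n$ and integers $D_i\ge\deg_wf_i$. We give the term $x^a\,e_{i_1}\wedge\dots\wedge e_{i_q}$ the {\it weight} $\langle w,a\rangle+D_{i_1}+\dots+D_{i_q}$. Weights add under exterior products, and the operators $x^b\partial_b$ do not increase them. The largest weight in the expansion in $L_w$ of an $I$--solution is
\[
\wt(\gamma):=\max_i\,(\deg_wG_i+D_i)-\deg_w\alpha .
\]

\begin{cor}\label{affine}
Let an $I$--solution $\gamma_I$ be given for every $I\subseteq[n]$. Then there is a certificate with the following property. For each monomial $x^a$ of $g_i$ there is a chain $I_0\subsetneq\dots\subsetneq I_p$, with $\gamma_{I_0},\dots,\gamma_{I_p}$ pairwise distinct, such that:
\begin{itemize}
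\item[i)] $\langle w,a\rangle+D_i\le\wt(\gamma_{I_0})+\dots+\wt(\gamma_{I_p})$;
\item[ii)] $a_j<b_j$ for all $j\in I_p$, where $b$ is a sum of $p$ exponents taken from polynomials $f_l$ with distinct indices $l$.
\end{itemize}
\end{cor}

\begin{proof}
Put $I(a):=\{j:a_j<0\}$ and let $\gamma_a$ be the expansion of $\gamma_{I(a)}$ in $L_w$. This family is coherent. Let $g$ be the formal solution of the Main Lemma. The coordinates do not increase along a path, so the sets $I_t:=I(a^t)$ satisfy $I_0\subseteq\dots\subseteq I_p$.

Suppose that $a_j<0$. Then $j\in I_t$ for all $t$ and every path from $a$. By $(*)$, no negative power of $x_j$ occurs in any $\gamma_{a^t}$, and hence none occurs in their product. As $a^p_j<0$, we get $g[a]=0$. So $g$ is supported in $\ZZ_{\ge0}^n$.

Now suppose that $x^ae_i$ occurs in $g$, and choose a path that contributes to this term. The product $\gamma_{a^0}\wedge\dots\wedge\gamma_{a^p}$ is nonzero, so its factors are distinct and the chain is strict. The term $x^ae_i$ arises from a term of this product through operators $x^{b'}\partial_{b'}$, which proves i). The $p$ contractions remove $p$ distinct generators $e_l$, so $b:=a-a^p$ is a sum as in ii). For $j\in I_p$ we have $a_j-b_j=a^p_j<0$. Finally, i) shows that the support of $g$ is finite.
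\end{proof}

In the torus, the direction of expansion has to vary with the orthant.

\begin{cor}\label{torus}
Assume that $s\le n+1$ and $\cA\subseteq\prod_j[0,d_j]$ with $d_j\ge1$. Put $\cQ:=\prod_j[-d_j,d_j]$ and let $C\ge1$. Suppose that for every $I$ there is a Laurent $I$--solution $\gamma_I$ whose numerators and denominator are supported in $C\,d_I\,\cQ$. Then there is a Laurent certificate such that every $a$ in its support satisfies
\[
a\in4n^2C\,d_S\,\cQ,\qquad\text{where } S:=\{j:|a_j|\le(2n+1)\,d_j\}.
\]
\end{cor}

\begin{proof}
Put $I(a):=\{j:|a_j|\le(n+1)d_j\}$. Let $v(a)_j$ be $1/d_j$ if $a_j\ge0$, and $-1/d_j$ otherwise. Let $\gamma_a$ be the expansion of $\gamma_{I(a)}$ in $L_{v(a)}$.

Along a path of length at most $n+1$ the $j$--th coordinate varies by at most $(n+1)d_j$. So if $j\notin I(a^t)$, then $a^t_j$ and $a^0_j$ have the same sign. By $(*)$, the series $\gamma_{a^t}$ is also the expansion of $\gamma_{I(a^t)}$ in $L_{v(a^0)}$. Thus the family is coherent. Let $g$ be given by the Main Lemma.

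Suppose that $g[a]\ne0$ and write $v=v(a)$. For some path of length $p\le n$ from $a$ we have $(\gamma_{a^0}\wedge\dots\wedge\gamma_{a^p})[a^p]\ne0$. Each $I(a^t)$ is contained in $S$, and $|\langle v,\cdot\rangle|\le n$ on $\cQ$. Hence the components of $\gamma_{a^t}$ have $\deg_v\le2nC\,d_S$. It follows that
\[
\sum_j\frac{|a_j|}{d_j}=\langle v,a-a^p\rangle+\langle v,a^p\rangle\le n^2+2n(n+1)\,C\,d_S\le4n^2C\,d_S.
\]
In particular $g$ has finite support.
\end{proof}

\section{The Support in the Sparse Nullstellensatz}

We now construct the rational solutions required in Section 1 and deduce Theorems \ref{T1} and \ref{T2}.

\medskip

Let $f_1,\dots,f_s$ be polynomials with no common zero in $\Af^n$, and let $\cN$, $\cN_I$ and $\cU_I$ be as in the Introduction. Some $f_i$ has a nonzero constant term, so $\cN$ contains the standard simplex.

\begin{lem}\label{mono}
If $I\subseteq I'$, then $\cU_I\le\cU_{I'}$.
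\end{lem}

\begin{proof}
We may suppose that $I'=I\cup\{j\}$ with $j\notin I$. The length of the fibres of $\cN_{I'}\to\cN_I$ is a nonnegative concave function, whose value at the origin is at least one. Its integral $\vol(\cN_{I'})$ is therefore at least the volume $\vol(\cN_I)/(|I|+1)$ of a pyramid of height one over $\cN_I$.
\end{proof}

The next lemma follows Jelonek's method \cite{Je}, with the variables outside $I$ as parameters.

\begin{lem}\label{elim}
Let $I\subseteq[n]$ have $m$ elements and complement $J$. There are $k$--linear combinations $h_0,\dots,h_m$ of $f_1,\dots,f_s$ and a nonzero $\alpha\in k[x_J]$ such that $\alpha$ is a $k$--linear combination of products $x^b\,h_0^{c_0}\cdots h_m^{c_m}$ with
\[
1\le|c|\le\cU_I,\qquad 0\le b_j\le\cU_{I\cup\{j\}}\quad(j=1,\dots,n).
\]
\end{lem}

\begin{proof}
Let $F:=k(x_J)$ and let $z$ be a new variable. Multiplying any identity (\ref{bez}) by $z$, we see that the $F$--algebra $F[x_I,z]$ is generated by $x_I$ and $zf_1,\dots,zf_s$. By Noether normalization it is finite over the subalgebra generated by $m+1$ general linear combinations of these generators. As $k$ is infinite, the coefficients can be taken in $k$. The combinations then have the form
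\[
\eta_i=z\,h_i+\ell_i\qquad(i=0,\dots,m),
\]
where $\ell_i$ is a linear form in $x_I$, and they are algebraically independent over $F$.

The ring $F[\eta]$ is integrally closed, so it contains the coefficients of the minimal polynomial of $z$ over $F(\eta)$. Clearing denominators we get an irreducible polynomial
\[
E=\alpha(x_J)\,z^\delta+\sum_{l=1}^\delta E_l(x_J,y)\,z^{\delta-l}\ \in\ k[x_J,z,y_0,\dots,y_m],\qquad\alpha\ne0,
\]
which vanishes under the substitution $y_i\mapsto\eta_i$. The kernel of this substitution is a prime ideal of height one, and so it is generated by $E$. We bound the degrees of $E$ by counting dimensions as $T\to\infty$.

Let $q$ be the total degree of $E$ in $y$. Over the field $k(x_J,z)$, the products $\eta^c$ with $|c|\le T$ span a space of dimension
\[
\binom{T+m+1}{m+1}-\binom{T-q+m+1}{m+1}\sim q\,\frac{T^m}{m!}.
\]
As polynomials in $x_I$ they are supported in $T\cN_I$, which has asymptotically $\cU_IT^m/m!$ lattice points. Hence $q\le\cU_I$.

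Let $j\in J$ and let $q_j$ be the degree of $E$ in $x_j$. The products $x_j^l\eta^c$ with $0\le l<q_j$ and $|c|\le T$ are linearly independent over $k(x_{J\setminus\{j\}},z)$, since a relation would be a multiple of $E$. There are $q_j\binom{T+m+1}{m+1}$ of them, and they are supported in $(T+q_j)\,\cN_{I\cup\{j\}}$. Hence $q_j\le\cU_{I\cup\{j\}}$.

Finally we take the coefficient of $z^\delta$ in the identity $E(x_J,z,zh+\ell)=0$. It shows that $-\alpha$ is the sum, over $l\ge1$, of the coefficient of $z^l$ in $E_l(x_J,zh+\ell)$. This coefficient is a combination of products $x^bh^c$ with $|c|=l$, with $|c|+\sum_{i\in I}b_i\le q$, and with $b_j\le q_j$ for $j\in J$.
\end{proof}

The high powers of the $h_i$ can be removed by the Brian\c con--Skoda theorem, in the form due to Lipman and Sathaye \cite{LS}, \cite[Theorem 13.3.3]{HS}: if an ideal $\mathfrak a$ of a regular ring is generated by $r$ elements, then the integral closure of $\mathfrak a^r$ is contained in $\mathfrak a$.

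Fix $w\in\ZZ_{>0}^n$ and set
\[
\rho_I:=\sum_{j=1}^nw_j\,\cU_{I\cup\{j\}},\qquad D:=\rho_\emptyset=\sum_{j=1}^nw_jd_j .
\]
Then $\deg_wf_i\le D$, and we define weights using $D_1=\dots=D_s=D$. By Lemma \ref{mono}, $\rho_I$ increases with $I$.

\begin{lem}\label{rational}
For every $I\subseteq[n]$ there is an $I$--solution $\gamma_I$ with $\wt(\gamma_I)\le2\,(|I|+1)\,\rho_I$.
\end{lem}

\begin{proof}
We keep the notation of Lemma \ref{elim}. Let $\tau$ be a new variable, let $O$ be the localization of $k[\tau,x_J]$ at the prime $(\tau)$, and let $R:=O[x_I]$. This is a regular domain. For a polynomial $h$ write $h^*:=h(\tau^{-w_1}x_1,\dots,\tau^{-w_n}x_n)$. Consider
\[
\mathfrak a:=(\tau^Dh_0^*,\dots,\tau^Dh_m^*)\subseteq R,\qquad\theta:=\tau^{2\rho_I}.
\]
A product $x^bh^c$ as in Lemma \ref{elim} has $\langle w,b\rangle\le\rho_I$. With $l=|c|\ge1$ we get
\[
(x^bh^c)^*\in\tau^{-\rho_I-lD}\,\mathfrak a^l\subseteq\theta^{-l}\mathfrak a^l.
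\]
Moreover $\tau^{\deg_w\alpha}\alpha^*$ is a unit of $O$, so $1/\alpha^*\in O$. It follows that $1\in\sum_{l=1}^{\cU_I}\theta^{-l}\mathfrak a^l$. After multiplication by $\theta^{\,\cU_I}$ this is an equation of integral dependence of $\theta$ over $\mathfrak a$. Therefore $\theta^{m+1}\in\mathfrak a$.

Clearing denominators gives an identity
\[
\beta\,\tau^{2(m+1)\rho_I}=\sum_{i=0}^m B_i\cdot\tau^Dh_i^*
\]
with $B_i\in k[\tau,x]$, and with $\beta\in k[\tau,x_J]$ not divisible by $\tau$. Grade $k[\tau,x]$ by $\deg\tau=1$ and $\deg x_j=w_j$. Each $\tau^Dh_i^*$ is homogeneous of degree $D$. Passing to a suitable homogeneous component, we may suppose that $\beta$ and the $B_i$ are homogeneous, with $\beta$ still not divisible by $\tau$. Now put $\tau=1$. Then $\beta(1,x_J)$ has $w$--degree exactly $\deg\beta$, while $\deg_wB_i(1,x)+D\le\deg\beta+2(m+1)\rho_I$. Writing the $h_i$ in terms of $f_1,\dots,f_s$ we obtain $\gamma_I$.
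\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We apply Corollary \ref{affine} to the solutions of Lemma \ref{rational}. Let $a$ be in the support of the resulting certificate. We have to show that $\langle w,a\rangle+D\le n(n+1)\rho_S$.

If $S=[n]$, then $\langle w,a\rangle+D\le(n+1)D\le(n+1)\rho_S$. Let $S\ne[n]$ and let $I_0\subsetneq\dots\subsetneq I_p$ be the chain attached to $a$. For $j\in I_p$ we have $a_j<p\,d_j\le n\,d_j$, so $I_p\subseteq S$. The numbers $|I_t|+1$ are thus distinct elements of $[n]$, and
\[
\langle w,a\rangle+D\le\sum_{t=0}^p2\,(|I_t|+1)\,\rho_{I_t}\le n(n+1)\,\rho_S .
\]

Now let $w_j$ be proportional to $1/d_j$. Since $\cU_{S\cup\{j\}}\le n!\,d_S\,d_j$, the inequality gives $a_j\le c_n\,d_S\,d_j$ for all $j$. As $a_i<nd_i$ for $i\in S$, there are at most $c_n\,d_1\cdots d_n\,d_S^{\,n-|S|}$ exponents with a given $S$. We conclude by summing over $S$.
\end{proof}

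We turn to Laurent polynomials, and begin with boxes.

\begin{thm}\label{box}
Let $d_1\ge\dots\ge d_n\ge1$ be integers. Let $f_1,\dots,f_s$ be supported in $\prod_j[0,d_j]$ and have no common zero in $(\overline k{}^*)^n$. Then there is a Laurent certificate of size at most $c_n\,M(d_1,\dots,d_n)$ which is supported in $c_n\,d_1\cdots d_{n-1}\,\cQ$, where $\cQ=\prod_j[-d_j,d_j]$.
\end{thm}

\begin{proof}
We may suppose that $s\le n+1$, because $n+1$ general $k$--linear combinations of the $f_i$ have no common zero in the torus.

Adjoin a variable $x_0$ and the polynomial $f_0:=1-x_0x_1\cdots x_n$, and put $d_0:=1$. The enlarged system has no zero in $\Af^{n+1}$. For $I\subseteq[n]$ we apply Lemma \ref{elim} to it and to the set $I\cup\{0\}$. The products $x^bh^c$ that occur satisfy $|c|\le(n+1)!\,d_I$ and $b_j\le(n+1)!\,d_I\,d_j$ for $0\le j\le n$. The substitution $x_0=(x_1\cdots x_n)^{-1}$ kills $f_0$. Splitting off one factor $h_i$ from each product, we get a Laurent $I$--solution whose numerators and denominator are supported in $2(n+1)!\,d_I\,\cQ$.

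Corollary \ref{torus} now gives a Laurent certificate. An exponent $a$ with a given set $S$ satisfies $|a_j|\le(2n+1)d_j$ for $j\in S$, and $|a_j|\le c_n\,d_S\,d_j$ for $j\notin S$. The size bound follows as before. The inclusion holds because $d_S\le d_1\cdots d_{n-1}$ whenever $S\ne[n]$.
\end{proof}

A standard argument from the geometry of numbers compares any polytope with a box.

\begin{lem}\label{reduce}
Let $\cP$ be as in Theorem \ref{T2} and put $\kappa:=(n+1)!\,n^n$. After a unimodular change of coordinates and an integral translation, we have
\[
\zeta+\kappa^{-1}\prod_j[-\omega_j,\omega_j]\ \subseteq\ \cP\ \subseteq\ \prod_j[0,n\,\omega_j],
\]
where $\zeta$ is the centroid of $\cP$. In particular $\cU/c_n\le\omega_1\cdots\omega_n\le c_n\,\cU$.
\end{lem}

\begin{proof}
The lattice $\ZZ^n$ has a basis whose $j$--th vector has norm $\wid$ at most $n\omega_j$ \cite[Chapter V, Lemma 8]{Ca}. Taking these linear forms as coordinates gives the second inclusion.

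Let $K$ be the unit ball of $\wid$. Minkowski's second theorem \cite[Chapter VIII]{Ca} says that $\omega_1\cdots\omega_n\vol(K)\le2^n$. Let $u\in K$ and $j\in[n]$. Then $K$ contains $\pm u$ and the points $\pm1/(n\omega_l)$ on the $l$--th axis for $l\ne j$. Their convex hull has volume $(2^n/n!)\,|u_j|\prod_{l\ne j}(n\omega_l)^{-1}$, so $\omega_j|u_j|\le n!\,n^{n-1}$. Thus $\sum_j\omega_j|u_j|\le n!\,n^n\wid(u)$ for all $u\in\RR^n$. This inequality between support functions means that
\[
\prod_j[-\omega_j,\omega_j]\subseteq n!\,n^n\,(\cP-\cP).
\]
Finally $\zeta-\cP\subseteq n\,(\cP-\zeta)$ by Minkowski's theorem on the centroid \cite{BF}, so that $\cP-\cP\subseteq(n+1)(\cP-\zeta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The statement is invariant under unimodular changes of coordinates, and under multiplication of all the $f_i$ by one monomial. So we may assume the inclusions of Lemma \ref{reduce} and apply Theorem \ref{box} with $d_j=n\omega_j$. It remains to note that $M(d_1,\dots,d_n)\le c_nM(\omega_1,\dots,\omega_n)$, that $d_1\cdots d_{n-1}\le c_n\,\cU/\omega_n$, and that $\cP\subseteq\cQ\subseteq c_n(\cP-\cP)$.
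\end{proof}

\section{Lower Bounds for the Number of Monomials}

To prove Theorem \ref{T3} we use $m$ equations that define an algebra $k[t]/(t^N)$, and one more equation which is a unit modulo the others. Every certificate has to contain the inverse of this unit, and we arrange that this inverse has no short representative.

\medskip

Let $d_1\ge\dots\ge d_n\ge1$. Fix $m$ with $1\le m\le n-1$, and put $N:=d_1\cdots d_m$ and $J:=\{m+1,\dots,n\}$. Consider
\[
f_i:=(x_{i+1}-1)-(x_i-1)^{d_i}\quad(1\le i<m),\qquad f_m:=(x_m-1)^{d_m}.
\]
The algebra $A:=k[x_1,\dots,x_m]/(f_1,\dots,f_m)$ is identified with $k[t]/(t^N)$ by $x_i=1+t^{d_1\cdots d_{i-1}}$. The $x_i$ are units of $A$. Writing the exponents of $t$ in the mixed radix $d_1,\dots,d_m$, we see that every element of $A$ has a representative of degree less than $d_i$ in each $x_i$.

\begin{lem}\label{generic}
Let finitely many elements $\phi_b\in A$ of $t$--adic order at most $N/2$ be given. There is a unit $u\in A$ such that every Laurent polynomial in $x_1,\dots,x_m$ that represents one of the $u\phi_b$ has at least $N/(2n)$ terms.
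\end{lem}

\begin{proof}
Let $\sigma$ be the largest integer less than $N/(2n)$. Let $Z\subseteq A\otimes\overline k=\overline k{}^N$ be the Zariski closure of the set of $k$--linear combinations of at most $\sigma$ Laurent monomials. In characteristic zero, the $N$ coefficients of $x^a=\prod_i(1+t^{d_1\cdots d_{i-1}})^{a_i}$ are polynomials in $a$, so $\dim Z\le\sigma(m+1)$. In positive characteristic the $x_i$ have finite order in $A^*$, so there are finitely many monomials and $\dim Z\le\sigma$. In both cases $\dim Z<N/2$.

The linear map $u\mapsto u\phi_b$ has rank at least $N/2$. The preimage of $Z$ under it is therefore a proper closed subset. Since $k$ is infinite, some unit of $A$ avoids all these subsets.
\end{proof}

\begin{lem}\label{order}
Let $F=1-t\,x^d-t^2(x+\dots+x^{d-1})$ with $d\ge1$. Let $b=qd+r$ with $q\ge0$ and $0\le r<d$. If $q+1\ne0$ in $k$, then the coefficient of $x^b$ in $F^{-1}\in k[x][[t]]$ has $t$--adic order at most $q+2$.
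\end{lem}

\begin{proof}
Expand $F^{-1}=\sum_l\big(t\,x^d+t^2(x+\dots+x^{d-1})\big)^l$. A product of $l$ factors, $l'$ of which are of the second kind, carries $t^{l+l'}$ and has degree at most $ld$ in $x$. If $r=0$, a contribution to $x^b$ requires $l\ge q$, and the coefficient of $t^qx^b$ is $1$. If $r>0$, it requires $l\ge q+1$ and $l'\ge1$, and the coefficient of $t^{q+2}x^b$ is $q+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
i) We order the $d_j$ decreasingly and choose $m$ such that $M:=M(d_1,\dots,d_n)$ equals $d_1\cdots d_n\,N^{n-m}$. If $N<4n$, then all $d_j\le N$, so $M\le N^{2(n-m)+1}\le(4n)^{2n}$ and there is nothing to prove. Let $N\ge4n$ and put $L:=\lfloor N/(4n)\rfloor\ge N/(8n)$.

For $j\in J$ let $F_j$ be the polynomial of Lemma \ref{order} with $x=x_j$ and $d=d_j$. It is a unit of $A[x_J]$. Write
\[
\prod_{j\in J}F_j^{-1}=\sum_b\phi_b\,x_J^b,\qquad\phi_b\in A.
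\]
Call $b$ {\it good} if, for every $j\in J$, the integer $q_j:=\lfloor b_j/d_j\rfloor$ satisfies $0\le q_j<L$ and $q_j+1\ne0$ in $k$. There are at least $(L/2)^{n-m}d_J$ good exponents. For each of them, Lemma \ref{order} shows that $\phi_b$ has order at most $n(L+1)\le2nL\le N/2$. Let $u$ be the unit given by Lemma \ref{generic} for these elements.

Let $f_0$ be a representative of $u^{-1}\prod_{j\in J}F_j$ of degree at most $d_j$ in each variable $x_j$. It is a unit modulo $f_1,\dots,f_m$, so $f_0,\dots,f_m$ have no common zero in $\Af^n$. In any Laurent certificate, the image of $g_0$ in $A[x_J^{\pm1}]$ is $\sum_bu\phi_b\,x_J^b$. For each good $b$, the coefficient of $x_J^b$ in $g_0$ thus has at least $N/(2n)$ terms. So the number of terms of $g_0$ is at least
\[
\frac N{2n}\Big(\frac N{16n}\Big)^{n-m}d_J\ \ge\ (16n)^{-n}M\ \ge\ (4n)^{-2n}M.
\]

ii) We use the coordinates of Lemma \ref{reduce}. Since $\omega_j\ge\kappa$, the polytope $\cP$ contains an integral translate of $\prod_j[0,d_j]$, where $d_j:=\lfloor\omega_j/\kappa\rfloor\ge\omega_j/(2\kappa)$. Multiplying by a monomial, we may therefore use any system supported in this box. The first assertion then follows from i).

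For the second, take $m=n-1$ and $f_0:=1-(x_1-1)\,x_n^{d_n}$. In any Laurent certificate the image of $g_0$ is $\sum_{l<N}t^lx_n^{ld_n}$. Hence $\cN(g_0f_0)=\cN(g_0)+\cN(f_0)$ has width at least $Nd_n=d_1\cdots d_n\ge\cU/c_n$ in the last coordinate. The corresponding width of $\lambda(\cP-\cP)$ is at most $2n\lambda\,\omega_n$.
\end{proof}

\begin{exmp}\label{empty}
Some condition on $\cP$ is necessary in part ii). For $n\ge3$ there are integral simplices of arbitrarily large volume whose only lattice points are the vertices. A system supported in such a simplex is linear in $n+1$ monomials, whose ratios take all values in $(\overline k{}^*)^n$. If it has no zero in the torus, then the solution space of the linear system lies in a coordinate hyperplane. One of the monomials is then a linear combination of the $f_i$, and there is a Laurent certificate of size one.
\end{exmp}

\section{Improved Bounds for the Size in the Classical Nullstellensatz}

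For fixed $n$, Theorems \ref{T1} and \ref{T3} already show that $d^{\lfloor n^2/4\rfloor+n}$ is the exact order of the size required by systems of degree $d$. To keep the sharp degree bound at the same time, we need to control the rational solutions along a whole chain of subsets. For this we use the following case of \cite[Theorem 1.2]{LMSZ}.

\begin{thm}[Li, Meng, Su and Zhu]\label{product}
Let $\mathcal J$ be a coherent ideal sheaf on $\PP^N$ with zero set $Z$. Let $r\le N$, and let $H_1,\dots,H_r$ be forms of positive degrees $\delta_1,\dots,\delta_r$ which belong to $\mathcal J$. Assume that $V(H_1,\dots,H_j)\setminus Z$ has dimension at most $N-j$ for every $j$, and that it is empty for $j=r$ if $r<N$. Then there are irreducible subvarieties $W_\nu\subseteq Z$, finite in number and possibly repeated, of codimensions $r_\nu\le r$, such that
\[
\prod_\nu\mathcal I_{W_\nu}\subseteq\mathcal J,\qquad\sum_\nu\delta_{r_\nu+1}\cdots\delta_r\,\deg W_\nu\le\delta_1\cdots\delta_r .
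\]
\end{thm}

Let $f_i$ and $D_i$ be as in Theorem \ref{T4}. We define weights using these $D_i$ and $w=(1,\dots,1)$. Put $\mu:=\min\{n,s-1\}$, and $\Pi_m:=D_sD_1\cdots D_m$ for $0\le m\le\mu$.

\begin{lem}\label{chain}
There are nonnegative integers $\lambda_0,\dots,\lambda_\mu$ and an $I$--solution $\gamma_I$ for every $I\subseteq[n]$ such that:
\begin{itemize}
\item[i)] $\lambda_0+\dots+\lambda_m\le\Pi_m$ for $0\le m\le\mu$;
\item[ii)] $\wt(\gamma_I)\le\lambda_{\min\{|I|,\mu\}}$;
\item[iii)] all the $\gamma_I$ with $|I|\ge\mu$ coincide.
\end{itemize}
\end{lem}

\begin{proof}
Let $F_i:=x_0^{D_i}f_i(x/x_0)$, and let $\mathfrak b\subseteq k[x_0,\dots,x_n]$ be the ideal they generate. Its radical contains $x_0$. We regard the $F_i$ as forms on $\PP^{n+1}$ that do not involve the last coordinate. Let $\mathcal J$ be their ideal sheaf and $Z$ their zero set.

Put $H_1:=F_s$. For $j=1,\dots,\mu$ let $H_{j+1}:=\sum_{l=j}^{s-1}Q_{jl}F_l$, where the $Q_{jl}$ are general forms of degree $D_j-D_l$. In particular $Q_{jj}$ is a nonzero constant. By induction $H_1,\dots,H_j,F_j,\dots,F_{s-1}$ generate $\mathcal J$, and so $H_{j+1}$ vanishes on no component of $V(H_1,\dots,H_j)\setminus Z$. If $\mu+1<n+1$, then $\mu+1=s$ and the $H_j$ generate $\mathcal J$. Thus Theorem \ref{product} applies with $N=n+1$ and $r=\mu+1$.

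We restrict its conclusion to the chart where the last coordinate is one. This gives prime ideals $\mathfrak p_\nu\supseteq\mathfrak b$ of $k[x_0,\dots,x_n]$, of heights $1\le r_\nu\le\mu+1$, with
\[
\prod_\nu\mathfrak p_\nu\subseteq\mathfrak b,\qquad\sum_\nu\frac1{\Pi_{r_\nu-1}}\le1 .
\]
Let $\lambda_m$ be the number of indices $\nu$ with $r_\nu\le m+1$. Since all $D_j\ge2$, for such an index we have $m+2-r_\nu\le2^{m+1-r_\nu}\le\Pi_m/\Pi_{r_\nu-1}$. Hence
\[
\lambda_0+\dots+\lambda_m=\sum_{r_\nu\le m+1}(m+2-r_\nu)\le\Pi_m .
\]

Every $\mathfrak p_\nu$ contains $x_0$, so $x_0^{\lambda_\mu}\in\mathfrak b$. Putting $x_0=1$ in a homogeneous representation gives a certificate of weight at most $\lambda_\mu$. We take it as $\gamma_I$ for all $I$ with $|I|\ge\mu$.

Let $|I|=m<\mu$, with complement $J$. If $r_\nu>m+1$, the quotient by $\mathfrak p_\nu$ has dimension less than $n-m=|J|$, and so $\mathfrak p_\nu$ contains a nonzero element of $k[x_J]$. Therefore $\alpha\,x_0^{\lambda_m}\in\mathfrak b$ for some nonzero $\alpha\in k[x_J]$. As $\mathfrak b$ is homogeneous, we may take $\alpha$ homogeneous. Putting $x_0=1$ as before gives an $I$--solution of weight at most $\lambda_m$.
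\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
We apply Corollary \ref{affine} to these solutions. Let $x^a$ be a monomial of $g_i$, with chain $I_0\subsetneq\dots\subsetneq I_p$. The $\gamma_{I_t}$ are distinct, so by iii) the numbers $\min\{|I_t|,\mu\}$ increase strictly with $t$. Let $m$ be the last of them. Then $p\le m$ and
\[
|a|+D_i\le\lambda_0+\dots+\lambda_m\le\Pi_m .
\]
Let $I\subseteq I_p$ have $m$ elements. By part ii) of Corollary \ref{affine},
\[
\sum_{j\in I}(a_j+1)\le|b|\le D_1+\dots+D_m .
\]
This proves the statement if $m\ge1$. If $m=0$, then $|a|+D_i\le D_s$ forces $a=0$, and the statement holds with $m=1$.
\end{proof}

\begin{cor}\label{dense}
Let $s,d\ge2$, and let $f_1,\dots,f_s$ be nonzero polynomials of degree at most $d$ with no common zero in $\Af^n$. Then there is a certificate with $\deg g_if_i\le d^{\min\{n,s\}}$ and of size at most $4^nB$, where $B$ is given by (\ref{B}).
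\end{cor}

\begin{proof}
Take $D_i=d$ in Theorem \ref{T4}. A monomial $x^a$ with $m<n$ has $|a|+d\le d^{m+1}\le d^{\min\{n,s\}}$. If $m=n$, then $s>n$ and $|a|+d\le n(d-1)+d\le d^n$.

There are $\binom{md}m\le(3d)^m$ monomials of degree at most $m(d-1)$ in $m$ variables. So the size is at most
\[
\sum_{m=1}^\mu\binom nm(3d)^m\binom{d^{m+1}+n-m}{n-m}\le4^nB.\qedhere
\]
\end{proof}

The last example shows that this is sharp up to a factor $16^n$, uniformly in $n$, $s$ and $d$.

\begin{exmp}\label{denselow}
Let $k$ have characteristic zero. Let $m$ attain the maximum in (\ref{B}), and put $N:=d^m$ and $r:=n-m$. Consider the $m+1\le s$ polynomials of degree at most $d$
\[
f_0:=1-x_1q,\qquad f_i:=x_{i+1}-x_i^d\quad(1\le i<m),\qquad f_m:=x_m^d,
\]
where $q:=(1+x_{m+1}+\dots+x_n)^{d-1}$. We repeat $f_m$ if exactly $s$ polynomials are wanted. They have no common zero.

The substitution $x_i\mapsto t^{d^{i-1}}$ for $i\le m$, followed by reduction modulo $t^N$, kills $f_1,\dots,f_m$ and does not increase the number of terms of a polynomial. In any certificate it sends $g_0$ to $\sum_{l<N}t^lq^l$. At least $N/4$ of these values of $l$ satisfy $l\ge N/2$, and for them $l(d-1)\ge Nd/4$. Hence the number of terms of $g_0$ is at least
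\[
\sum_{l<N}\binom{l(d-1)+r}{r}\ \ge\ \frac N4\cdot4^{-r}\binom{Nd+r}{r}\ \ge\ 4^{-n}B .
\]
\end{exmp}

\end{document}
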